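\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{ques}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tB}{\widetilde{\mathcal{B}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title[Austere Submanifolds and Dupin Hypersurfaces via Symmetry]
{Austere Submanifolds and Irreducible Dupin Hypersurfaces via Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 53C40, 53A07.}
\keywords{austere submanifold, weakly reflective submanifold, Dupin hypersurface.}

\begin{document}

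\begin{abstract}
Ge and Zhou obtained three families of austere submanifolds with flat normal
bundle from Hermitian matrices with symmetric spectrum, and among them
three irreducible proper Dupin hypersurfaces with 5 distinct principal
curvatures, which answer a question of Thorbergsson. We give a short proof of
these results using only the conjugation symmetry and spectral projections.
It treats real, complex and quaternionic matrices at once. As an application,
the same proof yields irreducible proper Dupin hypersurfaces with any number
$g\geq3$ of distinct principal curvatures.
\end{abstract}

\maketitle

\section{Introduction}

A submanifold is called austere if the spectrum of each of its shape operators,
counted with multiplicities, is symmetric about $0$. Harvey-Lawson \cite{HL}
singled out this class of minimal submanifolds as a source of special Lagrangian
submanifolds, and Bryant \cite{Bryant} studied the linear algebra of their second
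fundamental forms.

Cartan's minimal isoparametric hypersurfaces in $S^4$, $S^7$ and $S^{13}$
\cite{Cartan} are austere. They consist of the $3\times3$ Hermitian matrices over
$\F=\R,\mathbb{C},\mathbb{H}$ with norm $1$ and symmetric spectrum.
Ge-Zhou \cite{GZ} considered the regular part $\B_{n,\F}$ of the corresponding set
of $n\times n$ matrices, and proved that it is an austere submanifold of the sphere
with flat normal bundle (see Theorem \ref{austere}).

The case $n=4$ is of interest for another reason. A hypersurface of a sphere is
proper Dupin if it has a constant number $g$ of distinct principal curvatures and
each of them is constant in the directions of its own principal distribution.
Pinkall \cite{Pinkall} realized every $g$ by forming cylinders, cones, tubes and
hypersurfaces of revolution over Dupin hypersurfaces of lower dimension.
A Dupin hypersurface is reducible if it is locally Lie equivalent to the result of
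one of these constructions, and locally irreducible if no nonempty open subset of
it is reducible \cite{CCJ}. In the compact case, $g\in\{1,2,3,4,6\}$ by
Thorbergsson \cite{Th83}, the multiplicities are restricted (see Stolz
\cite{Stolz}), and $g\geq3$ forces irreducibility by Cecil-Chi-Jensen \cite{CCJ}.
Thorbergsson \cite{Th00} asked the following.

\begin{ques}
Do the restrictions on $g$ and on the multiplicities of compact proper Dupin
hypersurfaces also hold for irreducible ones?
\end{ques}

There is a variant of this question. Following Dajczer-Florit-Tojeiro \cite{DFT},
a proper Dupin hypersurface is weakly reducible if the orthogonal complement of
some principal distribution is integrable, and weakly irreducible otherwise.
Ge-Zhou \cite{GZ} answered both versions in the negative. They showed that an open
subset $\tB_{4,\F}$ of $\B_{4,\F}$ is an irreducible proper Dupin hypersurface
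with $g=5$ and unequal multiplicities, and that $\tB_{4,\R}$ is weakly irreducible
(see Theorems \ref{dupin}, \ref{irr} and Proposition \ref{weak}).

The only earlier proof that we know is the one in \cite{GZ}, surveyed in
\cite{GZsurvey}. It builds bases of the tangent spaces in three cases and evaluates
the Hessians of the defining functions on them. It then verifies the Dupin
condition separately for $\F=\R$, and proves irreducibility by different arguments
for the zero and the nonzero principal curvatures. We replace these steps by three
observations.
\begin{itemize}
\item[(1)] A matrix $A$ with symmetric spectrum is conjugate to $-A$. This gives an
isometry which fixes $A$ and reverses all normal vectors, so austerity needs no
curvature computation.
\item[(2)] The traceless parts of the spectral projections of $A^2$ are parallel
normal fields. For $n=4$ their equivariance gives the principal curvatures and the
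Dupin condition.
\item[(3)] A reducible example would place a piece of a nonzero conjugacy class in
an affine hyperplane, which is impossible.
\end{itemize}
The proof also gives weak irreducibility for all three $\F$, and examples with any
$g\geq3$ (see Theorem \ref{allg}). We do not revisit the results of \cite{GZ} on
the singular set and on the dimension of austere subspaces.

The examples $\B_{n,\F}$ and $\tB_{4,\F}$ are due to Ge-Zhou, and our tools are
known. Observation (1) says that $\B_{n,\F}$ is weakly reflective in the sense of
Ikawa-Sakai-Tasaki \cite{IST}, who used a reflection of the same form for orbits
through restricted roots. Related reflections appear in \cite[Section 5]{GZ} for a
singular orbit and in \cite{BCH} for determinantal varieties. Formula
\eqref{kappa} below is the usual one for orbits of $s$-representations
(cf.\ \cite{BCO}). Like \cite{GZ}, we detect reducibility by Pinkall's criterion,
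of which we need only the elementary direction.

Section \ref{sec-pre} fixes notation and proves a lemma on conjugacy classes.
Section \ref{sec-austere} treats $\B_{n,\F}$, Section \ref{sec-dupin} treats
$\tB_{4,\F}$, and Section \ref{sec-allg} contains the application to arbitrary $g$.

\section{Preliminaries}\label{sec-pre}

Let $n\geq3$, $\F\in\{\R,\mathbb{C},\mathbb{H}\}$ and $m=\dim_\R\F$. We give the
Hermitian $n\times n$ matrices over $\F$ the inner product
$\ip{X}{Y}=\operatorname{Re}\tr XY$, and write $X^\circ=X-\frac1n(\tr X)I$.
Let $E$ be the subspace of traceless matrices, of dimension $m\binom n2+n-1$, and
let $\Sph=S(n,\F)$ be its unit sphere. The connected group
$G=\operatorname{SO}(n)$, $\operatorname{U}(n)$ or $\operatorname{Sp}(n)$ acts
isometrically by $P\cdot X=PXP^*$. By the spectral theorem, each orbit contains a
real diagonal matrix together with all its reorderings.

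\begin{lem}\label{orbit}
For nonzero $X,B\in E$, the function $P\mapsto\ip{P\cdot X}{B}$ is not constant on
any nonempty open subset of $G$.
\end{lem}

\begin{proof}
The function is real analytic and $G$ is connected, so it suffices to find two
different values. The set of values depends only on the orbits of $X$ and $B$.
A nonzero traceless matrix is not scalar, so we may take $X=\diag(x_i)$ and
$B=\diag(b_i)$ with $x_1\neq x_2$ and $b_1\neq b_2$. Interchanging $x_1$ and $x_2$
changes $\sum x_ib_i$ by $-(x_1-x_2)(b_1-b_2)\neq0$.
\end{proof}

Put $p=\lfloor\frac{n-1}2\rfloor$ and
$$\Phi:\Sph\to\R^p,\qquad \Phi(A)=(\tr A^3,\tr A^5,\dots,\tr A^{2p+1}).$$
By Newton's identities, $\Phi(A)=0$ if and only if the spectrum of $A$ is symmetric
about $0$, that is, $-A\in G\cdot A$. As in \cite{GZ}, let $\B_{n,\F}$ be the set of
regular points of $\Phi$ in $\Phi^{-1}(0)$. It is an embedded submanifold of $\Sph$
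of codimension $p$, invariant under $G$ and under $A\mapsto-A$.

\section{Austerity of $\B_{n,\F}$, $n\geq3$}\label{sec-austere}

We first describe the normal spaces of $\B_{n,\F}$ in $\Sph$.

\begin{lem}\label{normal}
A matrix $A\in\Phi^{-1}(0)$ lies in $\B_{n,\F}$ if and only if $A^2$ has exactly
$p+1$ distinct eigenvalues. In this case, let $\Pi_1,\dots,\Pi_{p+1}$ be the spectral
projections of $A^2$, in decreasing order of the eigenvalues. Then
$\Pi_1^\circ,\dots,\Pi_p^\circ$ is a basis of the normal space at $A$.
\end{lem}

\begin{proof}
The gradient of $\tr A^{2k+1}$ on $E$ is $(2k+1)(A^{2k})^\circ$, and it is tangent to
$\Sph$ at $A$ because $\tr A^{2k+1}=0$. Hence $A$ is regular if and only if
$I,A^2,\dots,A^{2p}$ are linearly independent, that is, $A^2$ has at least $p+1$
distinct eigenvalues. By the symmetry of the spectrum it has at most
$\lceil n/2\rceil=p+1$. In the regular case, $I,A^2,\dots,A^{2p}$ and
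$I,\Pi_1,\dots,\Pi_p$ are both bases of the space of real polynomials in $A^2$.
Now take traceless parts.
\end{proof}

\begin{thm}[Ge-Zhou]\label{austere}
$\B_{n,\F}$ is a connected, orientable, full, austere submanifold of $S(n,\F)$ with
flat normal bundle.
\end{thm}

\begin{proof}
Given $A\in\B_{n,\F}$, choose $J\in G$ with $J\cdot A=-A$. The linear isometry
$$\sigma(X)=-J\cdot X$$
preserves $\B_{n,\F}$ and fixes $A$. Every normal vector $\xi$ at $A$ is a polynomial
in $A^2$, and $J\cdot A^2=A^2$, so $\sigma\xi=-\xi$. Therefore the shape operator
$S_\xi$ satisfies $\sigma S_\xi\sigma^{-1}=S_{\sigma\xi}=-S_\xi$, which proves
austerity.

The $\Pi_j$ are smooth on $\B_{n,\F}$, since the number of distinct eigenvalues of
$A^2$ is constant there. Differentiating $\Pi_j=\Pi_j^2$ along a curve gives
$\Pi_j'=\Pi_j'\Pi_j+\Pi_j\Pi_j'$. As $\Pi_j\Pi_k=\delta_{jk}\Pi_k$, we get
$$\ip{\Pi_j'}{\Pi_k}=2\delta_{jk}\ip{\Pi_j'}{\Pi_k},\qquad\text{so}\qquad
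\ip{\Pi_j'}{\Pi_k}=0\quad\text{for all }j,k.$$
The traces $\tr\Pi_j$ are locally constant, so
$\ip{(\Pi_j^\circ)'}{\Pi_k^\circ}=0$ as well. Thus $\Pi_1^\circ,\dots,\Pi_p^\circ$ is
a global parallel normal frame. Hence the normal bundle is flat and $\B_{n,\F}$ is
orientable.

Finally, by Lemma \ref{normal}, $\B_{n,\F}$ is swept out under $G$ by the radial
projection of the nonempty convex set of matrices
$$\diag(\lambda_1,-\lambda_1,\dots,\lambda_{p+1},-\lambda_{p+1}),\qquad
\lambda_1>\dots>\lambda_{p+1}\geq0,$$
where for odd $n$ we set $\lambda_{p+1}=0$ and omit the last entry. So it is
connected. By Lemma \ref{orbit} it lies in no hyperplane of $E$, so it is full.
\end{proof}

\section{Irreducible proper Dupin hypersurfaces}\label{sec-dupin}

\subsection{The Dupin property of $\tB_{4,\F}$}
Let $\tB_{4,\F}$ be the open set of invertible matrices in $\B_{4,\F}$. By
Lemma \ref{normal}, $\tB_{4,\F}=G\cdot\Sigma$, where $\Sigma$ is the open arc
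$$\Sigma=\left\{\diag(a,-a,b,-b):\ a>b>0,\ a^2+b^2=\tfrac12\right\}.$$

Let $e_{ij}$ denote the matrix units. For $i\neq j$, put
$V_{ij}=\{qe_{ij}+\bar qe_{ji}:q\in\F\}$, an $m$-dimensional subspace of $E$.
The matrix $Z=qe_{ij}-\bar qe_{ji}$ lies in the Lie algebra of $G$, and for every
real diagonal matrix $D=\diag(\mu_1,\dots,\mu_n)$,
\begin{equation}\label{bracket}
\frac{d}{dt}\Big|_{t=0}\exp(tZ)\cdot D=[Z,D]=(\mu_j-\mu_i)(qe_{ij}+\bar qe_{ji}).
\end{equation}

\begin{thm}[Ge-Zhou]\label{dupin}
$\tB_{4,\F}$ is a connected, orientable, noncompact, austere, proper Dupin
hypersurface of $S(4,\F)$ of dimension $6m+1$. It has $5$ distinct principal
curvatures, with multiplicities $m,m,m,m,2m+1$.
\end{thm}

\begin{proof}
As an open subset of $\B_{4,\F}$, it is an orientable austere hypersurface of
dimension $6m+1$. It is connected because $G$ and $\Sigma$ are, and it is not closed
in $\Sph$, as one sees by letting $b\to0$.

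The unit normal $\xi=\Pi_1^\circ$ is $G$-equivariant, and along $\Sigma$ it equals
the constant matrix
$$\nu=\diag(\nu_i)=\tfrac12\diag(1,1,-1,-1).$$
Hence at $D=\diag(\mu_i)\in\Sigma$ the shape operator $-d\xi$ vanishes on
$T_D\Sigma$. Differentiating $\xi(\exp(tZ)\cdot D)=\exp(tZ)\cdot\nu$ gives
$d\xi([Z,D])=[Z,\nu]$. The $\mu_i$ are distinct, so by \eqref{bracket} each $V_{ij}$
is tangent to the orbit of $D$, and $-d\xi$ acts on it as the scalar
\begin{equation}\label{kappa}
\kappa_{ij}=-\frac{\nu_i-\nu_j}{\mu_i-\mu_j}.
\end{equation}
Explicitly,
\begin{equation}\label{list}
\kappa_{12}=\kappa_{34}=0,\qquad
\kappa_{24}=-\kappa_{13}=\frac1{a-b},\qquad
\kappa_{23}=-\kappa_{14}=\frac1{a+b}.
\end{equation}
By dimension, $T_D\Sigma$ and the six spaces $V_{ij}$ span the tangent space. This
gives five distinct principal curvatures with the stated multiplicities on $\Sigma$,
and hence everywhere. One of them is identically $0$. The other four are constant on
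orbits, and their principal spaces are tangent to orbits. So the Dupin condition
holds.
\end{proof}

\subsection{Irreducibility}
In Lie sphere geometry (cf.\ \cite{Cecil}), the oriented hyperspheres of $\Sph$ are
points of the projective space of $\R\oplus E\oplus\R$. For a hypersurface with unit
normal $\xi$, the curvature sphere of a principal curvature $\kappa$ at $A$ has
coordinates
$$K(A)=(\kappa(A),\ \kappa(A)A+\xi(A),\ 1).$$

\begin{thm}[{Pinkall \cite{Pinkall}, see \cite[Theorem 5.12]{Cecil}}]\label{pinkall}
If a connected proper Dupin hypersurface is reducible, then one of its curvature
spheres $K$ satisfies two independent homogeneous linear equations with constant
coefficients.
\end{thm}

This direction of the criterion is read off from the constructions in Euclidean
space. They produce a family of curvature spheres consisting of hyperplanes parallel
to a line (cylinder), hyperplanes through a point (cone), spheres of fixed radius
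centered on a hyperplane (tube), or spheres orthogonal to two hyperplanes
(revolution). Each description amounts to two linear equations, and Lie sphere
transformations are linear and preserve curvature spheres.

\begin{thm}[Ge-Zhou]\label{irr}
$\tB_{4,\F}$ is locally irreducible. In particular, it is irreducible.
\end{thm}

\begin{proof}
Otherwise some $K$ satisfies two independent linear equations on a nonempty open
set $U$. A nontrivial combination of them does not involve the first coordinate, so
$$\ip{\kappa(A)A+\xi(A)}{B}=c\qquad\text{for all }A\in U,$$
where $(B,c)\in E\oplus\R$ is nonzero. Then $B\neq0$, since $B=0$ would force $c=0$.
Fix $A\in U$ and put $X=\kappa(A)A+\xi(A)$, which is nonzero because
$\xi(A)\perp A$. By equivariance, $\ip{P\cdot X}{B}=c$ for all $P\in G$ near $I$.
This contradicts Lemma \ref{orbit}.
\end{proof}

Theorems \ref{dupin} and \ref{irr} give the negative answer to Thorbergsson's
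question.

\begin{rem}
The last proof uses nothing about $\tB_{4,\F}$ except its symmetry. It shows that
every connected $G$-invariant proper Dupin hypersurface of $S(n,\F)$ is locally
irreducible.
\end{rem}

\subsection{Weak irreducibility}
The following was proved for $\F=\R$ in \cite{GZ}.

\begin{prop}\label{weak}
$\tB_{4,\F}$ is weakly irreducible.
\end{prop}

\begin{proof}
Let $T_\kappa$ be a principal distribution and let $D\in\Sigma$. By \eqref{list},
there are distinct indices $i,j,k$ with
\begin{equation}\label{triple}
\kappa_{ij}=\kappa(D),\qquad \kappa_{ik}\neq\kappa(D),\qquad \kappa_{kj}\neq\kappa(D).
\end{equation}
Regard $Z_{rs}=e_{rs}-e_{sr}$ as left-invariant vector fields on $G$, and let
$\pi(P)=P\cdot D$. By \eqref{bracket} and the $G$-invariance of $T_\kappa^\perp$,
the differential $d\pi$ maps $Z_{ik}$ and $Z_{kj}$ into $T_\kappa^\perp$ at every
point of $G$. If $T_\kappa^\perp$ were integrable, it would equal $\ker df$ for a
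submersion $f$ defined near $D$. Then $f\circ\pi$ would be annihilated near $I$ by
$Z_{ik}$ and $Z_{kj}$, hence by $[Z_{ik},Z_{kj}]=Z_{ij}$. So
$[Z_{ij},D]\in T_\kappa^\perp$. But this is a nonzero vector of
$V_{ij}\subset T_\kappa$.
\end{proof}

\section{Examples with any number of principal curvatures}\label{sec-allg}

Changing the constant normal $\nu$ gives further answers to Thorbergsson's question.
For $n\geq3$, let $M_{n,\F}=G\cdot\Sigma_n$, where
$$\Sigma_n=\{\diag(\mu_1,\dots,\mu_n)\in\Sph:\ \mu_1>\mu_2=0>\mu_3>\dots>\mu_n\}.$$
This is a nonempty open convex subset of a great $(n-3)$-sphere (a point if $n=3$).

\begin{thm}\label{allg}
$M_{n,\F}$ is a connected, locally irreducible and weakly irreducible proper Dupin
hypersurface of $S(n,\F)$ with $g=n$. One principal curvature has multiplicity
$m\binom{n-1}2+n-3$, and the others have multiplicity $m$.
\end{thm}

\begin{proof}
On the open set of matrices in $\Sph$ with $n$ distinct eigenvalues, the second
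largest eigenvalue $\mu_2$ is smooth, and its zero set is the connected set
$M_{n,\F}$. At a point $P\cdot D$ with $D\in\Sigma_n$, the gradient of $\mu_2$ on $E$
is $P\cdot e_{22}^\circ$, which is nonzero and tangent to $\Sph$. So $M_{n,\F}$ is a
hypersurface with an equivariant unit normal, equal along $\Sigma_n$ to the constant
$\nu=c\,e_{22}^\circ$, where $c=\sqrt{n/(n-1)}$.

As in the proof of Theorem \ref{dupin}, the tangent space at $D$ is the sum of
$T_D\Sigma_n$, on which the shape operator vanishes, and the spaces $V_{ij}$. By
\eqref{kappa}, $\kappa_{2j}=c/\mu_j$ for $j\neq2$, and $\kappa_{ij}=0$ for
$i,j\neq2$. This gives $g=n$ and the multiplicities. The nonzero principal curvatures
again have principal spaces tangent to orbits, so $M_{n,\F}$ is proper Dupin.
The proof of Theorem \ref{irr} applies unchanged. So does that of Proposition
\ref{weak}, because \eqref{triple} holds with $(i,j,k)=(1,3,2)$ for $\kappa=0$, and
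with $i=2$ and any third index $k$ for $\kappa=c/\mu_j$.
\end{proof}

\begin{rem}
$M_{3,\F}=\B_{3,\F}$ is Cartan's minimal hypersurface. In general, $M_{n,\F}$ is an
open part of the tube of radius $\pi/2$ over the Veronese submanifold $G\cdot\nu$.
Its Dupin property is thus in line with Pinkall's results on tubes over taut
submanifolds \cite{Pinkall86}. We do not know of an earlier record of its
irreducibility for $n\geq4$.
\end{rem}

\end{document}
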